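\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\MZ}{\mathsf{M}\mathbb{Z}}
\newcommand{\MQ}{\mathsf{M}\mathbb{Q}}
\newcommand{\MA}{\mathsf{M}A}
\newcommand{\HB}{\mathsf{H}_B}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\DM}{\mathrm{DM}}
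\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\thom}{\mathrm{th}}
\newcommand{\dlog}{\mathrm{dlog}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\bR}{\overline{R}}
\newcommand{\bC}{\overline{C}}
\DeclareMathOperator*{\colim}{colim}

\title{\bf Motivic cohomology over Dedekind domains\\ as an effective cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Spitzweck's theorem that Bloch-Levine motivic
cohomology over a Dedekind domain of mixed characteristic is represented by an
$E_\infty$-spectrum which is stable under base change and is rationally the
Beilinson spectrum. We define the spectrum as the effective cover of the direct
image of Voevodsky's spectrum from the generic point, so that the
multiplication comes for free.

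Base change and representability both follow from one computation over a
discrete valuation ring. An elementary lemma on relative curves reduces its
torsion part to theorems over fields.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains a short construction of the motivic Eilenberg-MacLane
spectrum over a Dedekind domain. Over a field $F$ motivic cohomology is
represented by Voevodsky's spectrum $\MZ_F$. With rational coefficients the
Beilinson spectrum $\HB$ is available over any base \cite{CD}. For smooth
schemes $X$ over a Dedekind domain Levine \cite{Le1} defined integral groups
$H^q_{\mathrm{mot}}(X,n)$ by means of Bloch's cycle complexes. Spitzweck
\cite{Sp} showed that these three theories are parts of a single one:

\begin{theorem}
\label{main}
Let $D$ be a Dedekind domain whose fraction field $K$ has characteristic $0$,
and let $S=\Spec(D)$. There is an $E_\infty$-spectrum $\MZ_S\in\SH(S)$ with the
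following properties.
\begin{enumerate}
\item[(1)] For $X\in\Sm_S$ there are canonical isomorphisms
$$H^q_{\mathrm{mot}}(X,n)\cong
\Hom_{\SH(S)}(\Sigma^\infty_+X,\Sigma^{q,n}\MZ_S).$$
\item[(2)] Let $g\colon T\to S$ be a morphism, where $T$ is the spectrum of a
field or of another such Dedekind domain. Then there is a canonical equivalence
of $E_\infty$-spectra $g^*\MZ_S\simeq\MZ_T$.
\item[(3)] The rationalization of $\MZ_S$ is equivalent to $\HB$ as an
$E_\infty$-spectrum.
\end{enumerate}
\end{theorem}

The proof in \cite{Sp} constructs two spectra and identifies them. The first is
glued along an arithmetic square from $\HB$, truncated \'etale sheaves and
logarithmic de Rham-Witt sheaves, and carries the multiplication. The second is
obtained by making the cycle complexes functorial. Base change is a further
step, which uses the Bloch-Kato filtration on $p$-adic vanishing cycles.
Bachmann and Hoyois deduced from the theorem that $\MZ_S$ is the zero slice of
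the sphere \cite[Theorem B.4]{BH}. Bachmann, Elmanto and Morrow gave a second
construction and a second proof of base change, based on syntomic and prismatic
cohomology \cite[\S 6]{BEM}. Their approach bypasses the cycle complexes in
mixed characteristic, so it does not give (1).

We start from a different definition. Let $\eta\colon\Spec(K)\to S$ be the
generic point and $f_0$ the effective cover, and set
$$\MZ_S:=f_0\,\eta_*\MZ_K.$$
This is an $E_\infty$-spectrum for formal reasons. The only thing to compute is
the restriction of $\eta_*\MZ_K$ to a closed point with residue field $k$. It
is an extension of $\Sigma^{-1,-1}\MZ_k$ by $\MZ_k$ (Theorem \ref{local}). The
subobject gives base change. The quotient gives purity, so that algebraic
cycles are exactly the cohomology classes with support in the right
codimension. Forgetting the support is then the comparison map in (1). We need
no arithmetic square, no coherent multiplication constructed by hand, no second
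spectrum, and no moving lemma or strictification for cycle complexes.

Like both earlier proofs we use the main theorems on motivic cohomology over
fields, among them the norm residue theorem and the theorem of Geisser and
Levine. About motivic cohomology in mixed characteristic we quote only Levine's
localization theorem and the basic properties of $\HB$. All of these are stated
in section \ref{inputs}. The results of Geisser \cite{Ge}, the computation of
$p$-adic vanishing cycles in \cite{BK}, absolute purity in \'etale cohomology,
and syntomic cohomology are not used. Their place is taken by Lemma
\ref{moving}.

Several ideas are borrowed. Lemma \ref{moving} is a variant of the arguments of
Gillet and Levine \cite{GiL} and of Voevodsky \cite[Lecture 11]{MVW}; the
function in its proof is found as in the semiampleness theorem of Zariski and
Fujita \cite{Fu}. The consequences we draw from it are known, see
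\cite[Corollary 4.4]{Ge}, \cite[Theorem 1.4]{BK} and also \cite{Lu}. The
strategy of section \ref{finite}, in particular the combination of the
Artin-Schreier sequence with the bound on the $p$-cohomological dimension, comes
from the proof of base change in \cite{Sp}. Lemma \ref{gluing} is close to
\cite[Proposition B.3]{BH}. Cycle class maps defined by cohomology with support
go back to Bloch \cite{Bl}, and we control intersection multiplicities by
$K$-theory with support as in \cite{GiS}.

Sections \ref{prelim} and \ref{inputs} fix the notation and collect the quoted
results. Section \ref{construction} contains the local computation and the
definition. Part (2) of Theorem \ref{main} is proved in section
\ref{basechange}, and parts (3) and (1) in section \ref{comparisons}. Section
\ref{general} records the consequence for general base schemes. We do not
revisit the applications given in \cite{Sp}.

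\section{Preliminaries and Notation}
\label{prelim}

Base schemes are Noetherian, separated and of finite Krull dimension. For a base
scheme $X$ we let $\Sm_X$ be the category of smooth separated $X$-schemes of
finite type and $\SH(X)$ the stable motivic $\infty$-category, with unit $\unit$
and mapping spectra $\map$. We freely use localization and continuity for $\SH$
(\cite{MV}, \cite{Ay}, \cite{CD}).

We write $E\tw{n}:=\Sigma^{n,n}E$. The \emph{$n$-th level} $E_n$ of
$E\in\SH(X)$ is the Nisnevich sheaf of spectra
$Y\mapsto\map(\Sigma^\infty_+Y,E\tw{n})$ on $\Sm_X$. Complexes of Nisnevich
sheaves are regarded as sheaves of spectra, and $\Sigma^\infty$ is the left
adjoint of $E\mapsto E_0$. The bonding maps $E_n\wedge(\Gm,1)\to E_{n+1}$ give a
presentation
\begin{equation}
\label{presentation}
E\simeq\colim_{n\ge0}\,(\Sigma^\infty E_n)\tw{-n}.
\end{equation}
For $A=\Q$ or $A=\Z/\ell$, with $\ell$ a prime, $E_A$ denotes the smash product
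of $E$ with the Moore spectrum of $A$. If all $E_A$ vanish then $E=0$.

A spectrum is \emph{$m$-effective} if it lies in the localizing subcategory
generated by the $\Sigma^\infty_+Y\tw{m}$, $Y\in\Sm_X$; effective means
$0$-effective. We denote the $m$-effective cover by $f_mE\to E$ and its cofiber
by $E/f_m$. The functor $f_m$ preserves colimits, and $f_mE=0$ if and only if
$E_{-m}=0$. In particular a map of effective spectra is an equivalence if it is
one on level $0$. Pullbacks preserve $m$-effective spectra, and direct images
preserve the condition $f_mE=0$.

We call a spectrum $E$ with a map $\unit\to E$ a \emph{zero slice of the sphere}
if $f_1E=0$ and the cofiber of $\unit\to E$ is $1$-effective. A map under
$\unit$ between two such spectra is an equivalence. On effective spectra
$s_0:=(-)/f_1$ is a localization compatible with the smash product. Hence
$s_0\unit$ is initial among effective $E_\infty$-spectra $E$ with $f_1E=0$, and
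\emph{two $E_\infty$-spectra which are zero slices of the sphere are equivalent
as $E_\infty$-spectra in a unique way}.

Throughout, $D$, $K$, $S$ and $\eta$ are as in the introduction. For a closed
point $s\in S$ we denote the inclusion by $i_s$ and the residue field by $k(s)$.
The colimit of the localization sequences for the nonempty open subsets of $S$
is a cofiber sequence
\begin{equation}
\label{loc}
\bigoplus_s i_{s*}i_s^!E\longrightarrow E\longrightarrow\eta_*\eta^*E.
\end{equation}
So if $\eta^*E=0$, then $E\simeq\bigoplus_s i_{s*}i_s^*E$. In particular the
pullbacks to the points of $S$ detect equivalences.

\begin{lemma}
\label{gluing}
Let $E\in\SH(S)$ be such that $\eta^*E$ is $m$-effective. Then
$$\eta^*f_mE\simeq\eta^*E,\qquad i_s^*f_mE\simeq f_mi_s^*E,\qquad
E/f_m\simeq\bigoplus_s i_{s*}\bigl((i_s^*E)/f_m\bigr).$$
In particular $E$ is $m$-effective if in addition all $i_s^*E$ are.
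\end{lemma}

\begin{proof}
Set $Q:=E/f_m$. Level $-m$ of $Q$ vanishes, and by continuity so does level $-m$
of $\eta^*Q$. Since $\eta^*Q$ is $m$-effective, it is zero. Thus
$Q\simeq\bigoplus_s i_{s*}i_s^*Q$. It follows that $(i_s^*Q)_{-m}$ vanishes on
the fibers $X_s$ of all $X\in\Sm_S$. Every smooth $k(s)$-scheme is Zariski
locally such a fiber, so $f_mi_s^*Q=0$. As $i_s^*f_mE$ is $m$-effective, it is
the $m$-effective cover of $i_s^*E$, with cofiber $i_s^*Q$.
\end{proof}

\section{Motivic complexes}
\label{inputs}

Let $X$ be smooth over a field or over $S$. We let $\cS^n(X,r)$ be the set of
closed subsets of $X\times\Delta^r$ which meet $X\times\sigma$ in codimension
$\ge n$ for every face $\sigma$ of $\Delta^r$, including $\Delta^r$ itself. The
free abelian groups $z^n(X,r)$ on the irreducible members of codimension $n$
form Bloch's simplicial abelian group $z^n(X,\bullet)$. By definition
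$H^q_{\mathrm{mot}}(X,n)$ is the $q$-th Zariski hypercohomology group of the
complex with $z^n(-,2n-q)$ in degree $q$.

Once $\MZ$ is defined over a base, we set for $Y$ smooth over this base and
$W\subset Y$ closed
$$\Gamma_W(Y,n):=\map\bigl(\Sigma^\infty(Y/(Y\setminus W)),\Sigma^{2n,n}\MZ\bigr),
\qquad\Gamma(Y,n):=\Gamma_Y(Y,n).$$
If $W$ is the zero locus of functions $t_1,\dots,t_n$, then the map
$Y/(Y\setminus W)\to\A^n/(\A^n\setminus0)$ and the unit of $\MZ$ define a class
$\thom(t_1,\dots,t_n)\in\pi_0\Gamma_W(Y,n)$. Forgetting supports gives a map
\begin{equation}
\label{forget}
\Bigl|\,[r]\mapsto\colim_{W\in\cS^n(X,r)}\Gamma_W(X\times\Delta^r,n)\Bigr|
\longrightarrow|\Gamma(X\times\Delta^\bullet,n)|\simeq\Gamma(X,n).
\end{equation}

In the next three theorems $F$ is any field. Some of the sources assume that $F$
is perfect. The general case follows by continuity, since smooth $F$-schemes are
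essentially smooth over the prime field. Recall that level $n$ of $\MZ_F$ is
Voevodsky's complex $\Z(n)[n]$, which is $\Z$ for $n=0$ and zero for $n<0$. The
bonding maps are right multiplication by the symbol $\{t\}$ of the coordinate of
$\Gm$. The groups $H^q(-,\Z/\ell(n))$ are homotopy invariant presheaves with
transfers \cite{MVW}. We write $\MA_F$ for $(\MZ_F)_A$.

\begin{theorem}
\label{slice}
(Voevodsky, Levine) The spectrum $\MZ_F$ is a zero slice of the sphere, and it
is stable under extensions of $F$.
\end{theorem}

\begin{proof}
See \cite[Theorem 10.5.1]{Le2} and \cite[Theorem 4.18]{Ho}.
\end{proof}

\begin{theorem}
\label{supports}
Let $X,Y\in\Sm_F$ and let $W\subset Y$ be closed.
\begin{enumerate}
\item[(a)] If $W$ has codimension $>n$, then $\Gamma_W(Y,n)=0$. If $W$ is
regular and connected of codimension $n$, with ideal $(t_1,\dots,t_n)$, then
$\Gamma_W(Y,n)\simeq\Z$, generated by $\thom(t_1,\dots,t_n)$.
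\item[(b)] (Levine) For affine $X$ the map (\ref{forget}) is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Over a perfect field (a) follows from homotopy purity by stratifying $W$ into
smooth pieces. Part (b) is the identification of the homotopy coniveau tower
with the slice tower \cite[Theorem 9.0.3]{Le2}, applied to the effective
spectrum $\MZ_F$.
\end{proof}

Fix a prime $\ell$. For $n\ge0$ we define a complex of \'etale sheaves on
$\Sm_F$ by $\Lambda(n):=\mu_\ell^{\otimes n}$ if $\ell$ is invertible in $F$,
and by $\Lambda(n):=\nu^n[-n]$ otherwise. Here $\nu^n$ is the subsheaf of the
absolute differential forms $\Omega^n$ generated \'etale locally by the forms
$\dlog\,a_1\wedge\dots\wedge\dlog\,a_n$. We set $\Lambda(-1):=0$. We let
$\epsilon$ be the map from the \'etale site to the Nisnevich site.

\begin{theorem}
\label{BL}
\begin{enumerate}
\item[(a)] (Rost-Voevodsky, Geisser-Levine) There are equivalences
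$\Z/\ell(n)\simeq\tau_{\le n}\R\epsilon_*\Lambda(n)$ on $\Sm_F$. They take
multiplication by $\{t\}$ to multiplication by the Kummer class of $t$,
respectively by $\dlog\,t$.
\item[(b)] The group $H^q(F,\Z/\ell(n))$ is zero for $q>n$ and is
$K^M_n(F)/\ell$ for $q=n$.
\item[(c)] (Bloch-Kato-Gabber) If $F$ has characteristic $p$, then
$\dlog\colon K_n^M(F)/p\to\Omega^n_F$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) see \cite[\S 6]{Vo} with \cite[Theorem 10.2]{MVW}, and
\cite[Theorem 8.3]{GeL}. For (b) see \cite[Theorems 3.6 and 5.1]{MVW}, and for
(c) see \cite[Theorem 2.1]{BK}.
\end{proof}

The remaining two theorems involve mixed characteristic.

\begin{theorem}
\label{levine}
(Levine) Suppose $D$ is a discrete valuation ring and $X\in\Sm_S$. Then the
inclusion of the image of $z^n(X,\bullet)$ into $z^n(X_K,\bullet)$ is a weak
equivalence.
\end{theorem}

\begin{proof}
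See \cite[Theorem 1.7]{Le1}.
\end{proof}

\begin{theorem}
\label{beilinson}
(Riou, Cisinski-D\'eglise) The rational $E_\infty$-spectrum $\HB$ is stable
under pullback and has a unit preserving map to $\KGL_\Q$. Over a field $F$ it
is $\MQ_F$. Over $S$ we have $i_s^!\HB\simeq\Sigma^{-2,-1}\MQ_{k(s)}$ and
$\HB^{2,1}(S)\cong\mathrm{Pic}(S)_\Q$.
\end{theorem}

\begin{proof}
See \cite[\S\S 14.1, 14.2, Theorem 14.4.1 and Corollary 16.1.7]{CD}.
\end{proof}

\section{The construction}
\label{construction}

Until section \ref{definition} we work over a discrete valuation ring $V$ with
fraction field $K$ of characteristic $0$, uniformizer $\pi$ and arbitrary
residue field $k$. Let $j$ and $i$ be the inclusions of the generic and the
closed point. We are going to compute
$$B:=i^*j_*\MZ_K\in\SH(k).$$
The unit and the symbol of $\pi$ give maps $1\colon\unit\to B$ and
$\{\pi\}\colon\unit\tw{-1}\to B$.

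By a \emph{special ring} we mean the henselization $R$ of a smooth $V$-scheme at
a point of its closed fiber. We write $\bR$ for its strict henselization and $G$
for the Galois group of $\bR$ over $R$. Presheaves are extended to essentially
smooth schemes by colimits. For a bounded complex $\cF$ of \'etale sheaves on
$\Sm_V$, the stalk of $\R\epsilon_*\cF$ at $R$ is $\R\Gamma(G,\cF(\bR))$.

\subsection{Reduction to fields}

\begin{lemma}
\label{moving}
Let $X\in\Sm_V$ and let $X^\circ\subset X$ be an open subscheme such that
$X^\circ_k$ is dense in $X_k$. Let $U$ be the spectrum of $R$ or of $\bR$, for a
special ring $R$, and let $u\colon U\to X$ be a $V$-morphism. Let $\cP$ be a
homotopy invariant presheaf with transfers on $\Sm_K$. Then
$$u^*\colon\cP(X_K)\longrightarrow\cP(U_K)$$
factors through $\cP(X^\circ_K)$. If $U=\Spec(\bR)$, then $u^*$ is an integral
linear combination of pullbacks along $V$-morphisms $U\to X^\circ$.
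\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $U$. We may assume that $X$ is affine with
an \'etale map $y\colon X\to\A^d_V$. If $d=0$ then $u$ lands in $X^\circ$, so
let $d\ge1$. Choose a nonzero polynomial $P$ over $k$ vanishing on
$y(X_k\setminus X^\circ_k)$, and an integer $e>\deg P$. Let $C$ be the pullback
of $X$ along
$$\A^1_U\longrightarrow\A^d_V,\qquad
t\longmapsto y(u)+(t,t^e,\dots,t^{e^{d-1}}).$$
Then $C$ is affine and \'etale over $\A^1_U$, and $u$ defines a section
$\delta\subset C$ of $C\to U$. The pullback of $P$ to $\kappa[t]$ is nonzero,
because distinct monomials of degree $<e$ in $t,t^e,\dots,t^{e^{d-1}}$ are
distinct powers of $t$. So the points of the closed fiber $C_\kappa$ which do
not map to $X^\circ$ form a finite set $\Sigma$ of closed points.

By Zariski's main theorem $C$ is open in a finite $\P^1_U$-scheme $\bC$. The
section $\delta$ is closed in $\bC$ and is an effective Cartier divisor. Let $I$
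be the ideal sheaf of the closed set
$(\bC\setminus C)\cup(\Sigma\setminus\delta)$, which is disjoint from $\delta$.
Consider the exact sequences
$$0\to I((N-1)\delta)\to I(N\delta)\to\cO(N\delta)|_\delta\to0.$$
Since $\delta$ is affine, the maps
$H^1(\bC,I((N-1)\delta))\to H^1(\bC,I(N\delta))$ are surjective. These are
Noetherian $\cO(U)$-modules, so the maps are bijective for all large $N$. For
such $N$ there is therefore a section $h$ of $I(N\delta)$ which generates
$\cO(N\delta)$ along $\delta$.

Let $C'\subset\bC$ be the open set where $h$ generates $\cO(N\delta)$. It
contains $\delta$, is contained in $C$ and hence is affine, and it misses
$\Sigma\setminus\delta$. The sections $1$ and $h$ of $\cO(N\delta)$ have no
common zero. They define a proper map $\bC\to\P^1_U$, whose restriction over
$\A^1_U$ is
$$\varphi=1/h\colon C'\longrightarrow\A^1_U.$$
This map is proper and affine, hence finite. As a finite map of smooth
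$U$-curves it is flat, and its degree is $N$ because $\varphi^{-1}(0)=N\delta$.

Thus $\A^1_U\leftarrow C'\to X$ is a finite correspondence whose fiber at $0$ is
$N\cdot u$. For a unit $a$ on $U$ the closed points of $\varphi^{-1}(a)$ lie in
$C'_\kappa\setminus\delta$, so $\varphi^{-1}(a)$ maps to $X^\circ$. By homotopy
invariance $Nu^*$ is the action of the correspondence
$U\leftarrow\varphi^{-1}(a)\to X^\circ$. Taking two coprime values of $N$ proves
the first claim.

For the second claim we take both values invertible in $\kappa$. Every component
of $C'_\kappa$ meets $\varphi^{-1}(0)$, so $C'_\kappa$ is an irreducible smooth
curve. It has degree $N$ over $\A^1_\kappa$ and hence is generically \'etale
over it. Since $\kappa$ is infinite we can choose $a$ such that
$\varphi^{-1}(a)$ is \'etale over $U$. It is then a disjoint union of copies of
$U$.
\end{proof}

\begin{corollary}
\label{symbols}
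Let $R$ be a special ring and $\ell$ a prime.
\begin{enumerate}
\item[(a)] We have $H^q(R[\frac1\pi],\Z/\ell(n))=0$ for $q>n$.
\item[(b)] The group $H^n(\bR[\frac1\pi],\Z/\ell(n))$ is generated by the
symbols $\{a_1,\dots,a_n\}$ and $\{\pi,a_2,\dots,a_n\}$ with $a_r\in\bR^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
A given class comes from $X_K$ for some connected $X\in\Sm_V$ with irreducible
closed fiber. Let $\xi$ be the generic point of $X_k$. The function field of $X$
is $L=\cO_{X,\xi}[\frac1\pi]$, so $\Spec(L)$ is the limit of the $X^\circ_K$
over the open neighborhoods $X^\circ$ of $\xi$. By Theorem \ref{BL}(b) the class
becomes zero, respectively a sum of symbols of units, on some $X^\circ_K$. Now
apply Lemma \ref{moving}. The symbols can be brought into the stated form
because $\bR[\frac1\pi]^*=\pi^\Z\times\bR^*$ and $\{\pi,\pi\}=\{\pi,-1\}$.
\end{proof}

\subsection{Finite coefficients}
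\label{finite}

We call a complex $P$ of Nisnevich sheaves on $\Sm_V$ \emph{negligible} if
$i^*\Sigma^\infty P=0$.

\begin{lemma}
\label{negligible}
\begin{enumerate}
\item[(a)] A complex whose stalks at all special rings vanish is negligible.
\item[(b)] Suppose $k$ has characteristic $p>0$. Then $\R\epsilon_*\cF$ is
negligible for every bounded complex $\cF$ of \'etale sheaves of
$\F_p$-vector spaces on $\Sm_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the complex $P$ is the extension by zero $j_\sharp j^*P$, and
$i^*j_\sharp=0$. By (a) we may replace $\cF$ in (b) by $\cF\otimes i_*\F_p$. By
the Artin-Schreier sequence this is the fiber of an endomorphism of
$\cF\otimes_{\F_p}i_*\cO$. Now $P:=\R\epsilon_*(\cF\otimes_{\F_p}i_*\cO)$ is a
complex of $\cO$-modules. Scalar multiplication $\Z[\A^1]\otimes P\to P$ is an
$\A^1$-homotopy from zero to the identity, so $\Sigma^\infty P=0$.
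\end{proof}

We fix a prime $\ell$ and consider the complexes of \'etale sheaves
$$N(n):=\tau_{\le n}\R j_*\mu_\ell^{\otimes n},\qquad
N'(n):=i_*\bigl(\Lambda(n)\oplus\Lambda(n-1)[-1]\bigr)$$
on $\Sm_V$, for $n\ge0$. By Corollary \ref{symbols}(a) the Nisnevich complex
$\R j_*\Z/\ell(n)$ lies in degrees $\le n$. The functor $i_*$ is exact in both
topologies. Hence Theorem \ref{BL}(a) gives
\begin{equation}
\label{levels}
\begin{aligned}
\tau_{\le n}\R\epsilon_*N(n)&\simeq\R j_*\Z/\ell(n),\\
\tau_{\le n}\R\epsilon_*N'(n)&\simeq i_*\bigl(\Z/\ell(n)\oplus\Z/\ell(n-1)[-1]\bigr),
\end{aligned}
\end{equation}
compatibly with right multiplication by $\{t\}$.

\begin{proposition}
\label{rho}
There are maps $\rho_n\colon N(n)\to N'(n)$, with fibers $\cF_n$, such that:
\begin{enumerate}
\item[(a)] the $\rho_n$ commute with right multiplication by $\{t\}$ in the
derived category, $\rho_0(1)=1$ and $\rho_1(\{\pi\})=(0,1)$;
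\item[(b)] $H^q(G,\cF_n(\bR))=0$ for $q>n$ and every special ring $R$;
\item[(c)] $\R\epsilon_*\cF_n$ is negligible.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\cH^n:=\R^nj_*\mu_\ell^{\otimes n}$. By Theorem \ref{BL}(a) this is the
\'etale sheaf associated with $X\mapsto H^n(X_K,\Z/\ell(n))$, so Corollary
\ref{symbols}(b) gives generators of $\cH^n(\bR)$.

Suppose first that $\ell$ is invertible in $k$. Then the units of $\bR$ are
$\ell$-th powers, while $\pi$ is not an $\ell$-th power in $\bR[\frac1\pi]$. So
$\cH^n(\bR)$ vanishes for $n\ge2$, and it is free over $\Z/\ell$ on $1$ for
$n=0$ and on $\{\pi\}$ for $n=1$. Therefore
$$(1,\{\pi\})\colon\Z/\ell\oplus\mu_\ell^{\otimes-1}[-1]
\longrightarrow\R j_*\Z/\ell$$
becomes an equivalence after tensoring with $i_*\Z/\ell$. Its inverse yields a
map $\R j_*\Z/\ell\to i_*(\Z/\ell\oplus\mu_\ell^{\otimes-1}[-1])$. We obtain
$\rho_n$ by tensoring this map with $\mu_\ell^{\otimes n}$ and applying
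$\tau_{\le n}$. Then (a) holds by construction. Moreover $\cF_n(\bR)=0$, which
gives (b) and, by Lemma \ref{negligible}(a), also (c).

Now let $\ell=p$ be the characteristic of $k$. Property (c) will hold by Lemma
\ref{negligible}(b), whatever the maps $\rho_n$ are.

\emph{Definition of $\rho_n$.} Let $X\in\Sm_V$, let $\xi$ be a generic point of
$X_k$, and let $L$ and $F$ be the fraction field and the residue field of
$\cO_{X,\xi}$. Specialization and tame symbol form a surjection
\begin{equation}
\label{tame}
\begin{gathered}
K^M_n(L)\longrightarrow K^M_n(F)\oplus K^M_{n-1}(F),\\
\{a_1,\dots,a_n\}\mapsto(\{\bar a_1,\dots,\bar a_n\},0),\qquad
\{\pi,a_2,\dots,a_n\}\mapsto(0,\{\bar a_2,\dots,\bar a_n\}),
\end{gathered}
\end{equation}
where the $a_r$ are units. Its kernel is generated by the symbols with first
entry in $1+\pi\cO_{X,\xi}$ \cite[Propositions 7.1.4 and 7.1.7]{GSz}. Composing
with $\dlog$ we get maps
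$$H^n(X_K,\Z/p(n))\longrightarrow
\prod_\xi\bigl(\Omega^n_F\oplus\Omega_F^{n-1}\bigr).$$
They commute with \'etale pullback and the target is an \'etale sheaf on $X$, so
they factor through $\cH^n$. By Corollary \ref{symbols}(b) the image of $\cH^n$
is the subsheaf $i_*(\nu^n\oplus\nu^{n-1})$, and on the stalks $\cH^n(\bR)$ the
map is determined by the formulas (\ref{tame}). So it commutes with all
morphisms in $\Sm_V$ and with right multiplication by symbols of units. We let
$\rho_n$ be the composition
$$N(n)\longrightarrow\cH^n[-n]\longrightarrow
i_*(\nu^n\oplus\nu^{n-1})[-n]=N'(n).$$
A map from a complex in degrees $\le n$ to a sheaf in degree $n$ is determined
by its effect on the $n$-th cohomology sheaf. This proves (a).

\emph{The kernel.} Let $\cU^n$ be the kernel of the epimorphism
$\cH^n\to i_*(\nu^n\oplus\nu^{n-1})$. We have $\cU^0(\bR)=0$. We claim that for
$n\ge1$ the product map
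\begin{equation}
\label{product}
(1+\pi\bR)\otimes\cH^{n-1}(\bR)\longrightarrow\cU^n(\bR)
\end{equation}
is surjective. Represent an element of the target by a class $\alpha$ on $X_K$
as in the proof of Corollary \ref{symbols}, such that $\alpha$ maps to zero in
$\Omega^n_F\oplus\Omega^{n-1}_F$. By Theorem \ref{BL}(c) its restriction to $L$
is killed by (\ref{tame}) modulo $p$. So on some $X_K^\circ$ with
$\xi\in X^\circ$ it is a sum of symbols $\{1+\pi a,b_2,\dots,b_n\}$, where $a$
is a function on $X^\circ$ and all entries are units on $X^\circ_K$. The claim
follows from the second part of Lemma \ref{moving}.

\emph{Proof of (b).} The group $G$ is the absolute Galois group of a field of
characteristic $p$, so its $p$-cohomological dimension is $\le1$
\cite[II, Proposition 3]{Se}. The complex $\cF_n$ lies in degrees $\le n$ with
top cohomology sheaf $\cU^n$. So we only have to show
$H^1(G,\cU^n(\bR))=0$. For large $m$ the elements of $1+\pi^m\bR$ are $p$-th
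powers, by Hensel's lemma. Thus by (\ref{product}) the images of the groups
$(1+\pi^m\bR)\otimes\cH^{n-1}(\bR)$, $m\ge1$, form a finite $G$-stable
filtration of $\cU^n(\bR)$. Each graded piece is a quotient of
$$(\bR/\pi)\otimes\cH^{n-1}(\bR).$$
This is an $\bR/\pi$-module with a discrete semilinear action of $G$. Its $H^1$
vanishes, because the trace of a finite Galois extension of $R/\pi$ is
surjective. Since $H^1(G,-)$ is right exact on $p$-torsion modules, (b) follows.
\end{proof}

\begin{corollary}
\label{modl}
Let $A=\Z/\ell$. There is an equivalence $B_A\simeq\MA_k\oplus\MA_k\tw{-1}$
which takes $1$ to $(1,0)$ and $\{\pi\}$ to $(0,1)$.
\end{corollary}

\begin{proof}
The fiber of $\R\epsilon_*\rho_n$ is negligible by Proposition \ref{rho}(c). By
Proposition \ref{rho}(b) the map $\tau_{>n}\R\epsilon_*\rho_n$ is an equivalence
at all special rings, so its fiber is negligible as well. Hence so is the fiber
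of $\tau_{\le n}\R\epsilon_*\rho_n$.

By (\ref{levels}) the maps $(\tau_{\le n}\R\epsilon_*\rho_n)[n]$ go from the
levels of $j_*\MA_K$ to the levels of $i_*(\MA_k\oplus\MA_k\tw{-1})$. By
Proposition \ref{rho}(a) they commute with the bonding maps up to homotopy, and
so they induce a map between the sequential colimits (\ref{presentation}). The
functor $i^*$ kills the fiber of this map, and $i^*i_*$ is the identity.
\end{proof}

\subsection{Rational coefficients}

\begin{proposition}
\label{rational}
There is a cofiber sequence $\MQ_k\to B_\Q\to\MQ_k\tw{-1}$ whose first map
preserves $1$ and whose second map takes $\{\pi\}$ to a nonzero rational number.
\end{proposition}

\begin{proof}
By Theorem \ref{beilinson} we obtain such a sequence by applying $i^*$ to
$\HB\to j_*j^*\HB\to i_*i^!\HB[1]$. The image of $\{\pi\}$ is its image under
the boundary map in the exact sequence
$$\HB^{1,1}(V)\longrightarrow K^*\otimes\Q\overset{\partial}{\longrightarrow}\Q
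\longrightarrow\HB^{2,1}(V)=0.$$
The symbol of a unit of $V$ extends over $V$, being a pullback of $\{t\}$, so it
is killed by $\partial$. As $\partial$ is surjective, $\partial\{\pi\}\ne0$.
\end{proof}

\subsection{Integral coefficients}

\begin{theorem}
\label{local}
The maps $1$ and $\{\pi\}$ extend uniquely to equivalences
$$\MZ_k\overset{\simeq}{\longrightarrow}f_0B,\qquad
\MZ_k\tw{-1}\overset{\simeq}{\longrightarrow}B/f_0.$$
\end{theorem}

\begin{proof}
Let $A$ be $\Q$ or $\Z/\ell$. By Theorem \ref{slice} the spectrum $\MA_k$ is
effective, $f_1\MA_k=0$ and $f_0(\MA_k\tw{-1})=0$. So Corollary \ref{modl} and
Proposition \ref{rational} show that
$$f_1B_A=0,\qquad f_0B_A\simeq\MA_k,\qquad B_A/f_0\simeq\MA_k\tw{-1}.$$
It follows that $f_1B=0$. Thus $f_1$ kills both $f_0B$ and $(B/f_0)\tw{1}$, and
the maps $1$ and $\{\pi\}$ from $\unit$ to these spectra extend uniquely over
$s_0\unit=\MZ_k$.

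With coefficients in $A$ each extension becomes an endomorphism of $\MA_k$ which
does not kill $1$. Level $0$ of $\MA_k$ is the constant sheaf on the prime field
$A$, so this endomorphism is an equivalence on level $0$. Since $\MA_k$ is
effective, it is an equivalence. This holds for every $A$, and the claim
follows.
\end{proof}

\subsection{The definition}
\label{definition}

We return to the Dedekind scheme $S$.

\begin{definition}
We set $\MZ_S:=f_0\,\eta_*\MZ_K$.
\end{definition}

The functors $\eta_*$ and $f_0$ are right adjoints of symmetric monoidal
functors, so $\MZ_S$ is an $E_\infty$-spectrum.

\begin{proposition}
\label{points}
There are unit preserving equivalences $\eta^*\MZ_S\simeq\MZ_K$ and
$i_s^*\MZ_S\simeq\MZ_{k(s)}$. There is a cofiber sequence
\begin{equation}
\label{triangle}
\MZ_S\longrightarrow\eta_*\MZ_K\longrightarrow
\bigoplus_s i_{s*}\MZ_{k(s)}\tw{-1},
\end{equation}
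and the component at $s$ of its second map takes the symbol of a chosen
uniformizer $\pi_s\in D$ at $s$ to $1$.
\end{proposition}

\begin{proof}
By continuity $\eta^*\eta_*\MZ_K$ is the effective spectrum $\MZ_K$, and
$i_s^*\eta_*\MZ_K$ is the spectrum $B$ attached to $V=\cO_{S,s}$. Combine Lemma
\ref{gluing} for $m=0$ with Theorem \ref{local}.
\end{proof}

\section{Base change}
\label{basechange}

\begin{proposition}
\label{zeroslice}
The spectrum $\MZ_S$ is a zero slice of the sphere.
\end{proposition}

\begin{proof}
We have $f_1\MZ_S=f_1\eta_*\MZ_K=0$. The cofiber of the unit is $1$-effective at
every point of $S$ by Proposition \ref{points} and Theorem \ref{slice}. So it is
$1$-effective by Lemma \ref{gluing}.
\end{proof}

\begin{theorem}
\label{bc}
For $g\colon T\to S$ as in Theorem \ref{main}(2) there is a unique equivalence
of $E_\infty$-spectra $g^*\MZ_S\simeq\MZ_T$.
\end{theorem}

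\begin{proof}
It suffices to show that $E:=g^*\MZ_S$ is a zero slice of the sphere. If $T$ is
the spectrum of a field, then $g$ factors through a point of $S$, and we
conclude by Proposition \ref{points} and Theorem \ref{slice}.

Let $T$ be a Dedekind scheme. The cofiber of $\unit\to E$ is $1$-effective by
Proposition \ref{zeroslice}, so we have a unit preserving map
$E\to s_0E\simeq s_0\unit\simeq\MZ_T$. By the first case its pullback to any
point of $T$ is a map between zero slices of the sphere, hence an equivalence.
So the map is an equivalence.
\end{proof}

\section{Comparisons}
\label{comparisons}

\subsection{The Beilinson spectrum}

\begin{theorem}
\label{ratcomp}
There is a unique $E_\infty$-map $\MZ_S\to\HB$, and it is a rational
equivalence.
\end{theorem}

\begin{proof}
By Theorems \ref{beilinson} and \ref{slice} the cofiber of $\unit_\Q\to\HB$ is
$1$-effective at every point of $S$, hence $1$-effective by Lemma \ref{gluing}.
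By the same theorems $f_1$ kills the outer terms of (\ref{loc}) for $E=\HB$, so
$f_1\HB=0$. Thus $\HB\simeq s_0(\unit_\Q)=(s_0\unit)_\Q$, and the claim follows
from Proposition \ref{zeroslice}.
\end{proof}

\subsection{The cycle complexes}

Let $Y\in\Sm_S$ and let $W\subset Y$ be closed. The sequence (\ref{triangle})
yields a cofiber sequence
\begin{equation}
\label{gysin}
\bigoplus_s\Gamma_{W_s}(Y_s,n-1)\longrightarrow\Gamma_W(Y,n)
\longrightarrow\Gamma_{W_K}(Y_K,n),
\end{equation}
natural in the pair $(Y,W)$. Suppose $W$ has codimension $\ge n$, and let
$Z^n_W(Y)$ be the group of cycles of codimension $n$ on $Y$ supported in $W$.
The map $\MZ_S\to\HB\to\KGL_\Q$ and Bott periodicity give the first arrow in
$$\gamma\colon\pi_0\Gamma_W(Y,n)\longrightarrow K_0^W(Y)_\Q=G_0(W)_\Q
\longrightarrow Z^n_W(Y)_\Q.$$
The second arrow takes lengths at the points of codimension $n$. We normalize
the sign of the Bott isomorphism so that $\thom(t_1,\dots,t_n)$ is sent to the
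class of the Koszul complex. The same definition applies to smooth $K$-schemes,
and so does the following lemma.

\begin{lemma}
\label{cycles}
If $W$ has codimension $\ge n$, then $\Gamma_W(Y,n)$ is concentrated in degree
$0$ and $\gamma$ is an isomorphism onto $Z^n_W(Y)$. It commutes with enlarging
$W$, with flat pullback, and with restriction to a smooth principal divisor
$H\subset Y$ such that $W\cap H$ has codimension $\ge n$ in $H$.
\end{lemma}

\begin{proof}
The compatibilities can be checked on the generators $[\cO_Z]$ of $G_0(W)$,
where $Z\subset W$ is integral. The first two are then clear. If $Z\subset H$,
then $Z$ has codimension $>n$ in $Y$, and the restriction of $[\cO_Z]$ is zero
because $H$ is principal. Otherwise the restriction is $[\cO_{Z\cap H}]$. Its
cycle is $Z\cdot H$ if $Z$ has codimension $n$, and zero if the codimension is
larger.

By (\ref{gysin}) and Theorem \ref{supports}(a) the spectrum $\Gamma_W(Y,n)$
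vanishes if $W$ has codimension $>n$. For the first claim we may therefore, by
excision, replace $Y$ by a small neighborhood of a point $w\in W$ of codimension
$n$. So let $W$ be regular and irreducible, with ideal generated by regular
parameters $t_1,\dots,t_n$ at $w$. Then $\gamma(\thom(t_1,\dots,t_n))=[W]$. It
remains to see that, for one choice of the parameters, $\Gamma_W(Y,n)$ is $\Z$
with generator $\thom(t_1,\dots,t_n)$.

If $w$ lies over the generic point of $S$, then each $W_s$ has codimension
$\ge n$ in $Y_s$. So the first term of (\ref{gysin}) vanishes, and we conclude
by Theorem \ref{supports}(a) over $K$.

If $w$ lies over a closed point $s$, then (\ref{gysin}) identifies
$\Gamma_W(Y,n)$ with $\Gamma_W(Y_s,n-1)$. Choose $t_1=\pi_s$, and assume that
$Y$ lies over a neighborhood $S'$ of $s$ in which $\pi_s$ has no other zero. The
class $\thom(\pi_s)\in\pi_0\Gamma_s(S',1)\cong\pi_0\Gamma(s,0)=\Z$ is the
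boundary of the symbol $\{\pi_s\}$ on $S'\setminus s$. So it equals $\pm1$ by
Proposition \ref{points}. The class $\thom(\pi_s,t_2,\dots,t_n)$ arises from it
by suspending $n-1$ times and pulling back along
$(t_2,\dots,t_n)\colon Y\to\A^{n-1}_{S'}$. Both operations commute with
(\ref{gysin}), which is induced by maps of spectra. Hence this class corresponds
to $\pm\thom(\bar t_2,\dots,\bar t_n)$, and we conclude by Theorem
\ref{supports}(a) over $k(s)$.
\end{proof}

Every structure map of $X\times\Delta^\bullet$ is a composition of flat maps and
inclusions of smooth principal divisors. So Lemma \ref{cycles} identifies the
simplicial spectrum in the source of (\ref{forget}) with $z^n(X,\bullet)$. No
coherence problem arises, since all its terms are discrete. We obtain a map
$$\mathrm{cl}\colon|z^n(X,\bullet)|\longrightarrow\Gamma(X,n)$$
for $X\in\Sm_S$, which is natural for flat morphisms.

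\begin{theorem}
\label{cl}
The map $\mathrm{cl}$ is an equivalence on Zariski stalks. Hence it induces
isomorphisms
$$H^q_{\mathrm{mot}}(X,n)\cong
\Hom_{\SH(S)}(\Sigma^\infty_+X,\Sigma^{q,n}\MZ_S).$$
\end{theorem}

\begin{proof}
Both sides of $\mathrm{cl}$ commute with localizing $D$; for the target use
continuity and Theorem \ref{bc}. So it suffices to show that $\mathrm{cl}$ is an
equivalence when $D$ is a discrete valuation ring, with residue field $k$, and
$X$ is affine.

Apply (\ref{gysin}) to the source and the target of (\ref{forget}). This gives a
map of cofiber sequences with $\mathrm{cl}$ in the middle. The assignment
$W\mapsto W_k$ maps $\cS^n(X,r)$ onto $\cS^{n-1}(X_k,r)$. So the first of the
three maps is (\ref{forget}) for $X_k$ in weight $n-1$, and it is an equivalence
by Theorem \ref{supports}(b). The source of the third map is the image of
$z^n(X,\bullet)$ in $z^n(X_K,\bullet)$, and the map is the inclusion followed by
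(\ref{forget}) for $X_K$. It is an equivalence by Theorems \ref{levine} and
\ref{supports}(b). Hence so is $\mathrm{cl}$.

The last assertion follows because $\Gamma(-,n)$ satisfies Zariski descent.
\end{proof}

Theorems \ref{cl}, \ref{bc} and \ref{ratcomp} are the three parts of Theorem
\ref{main}.

\section{General base schemes}
\label{general}

For any base scheme $X$ let $\MZ_X$ be the pullback of $\MZ_{\Spec(\Z)}$. By
Theorem \ref{bc} this agrees with the earlier notation for fields and Dedekind
domains. The $\MZ_X$ form a cartesian family of $E_\infty$-spectra, so their
module categories $\DM(X)$ inherit the six functors and the localization
triangle from $\SH$ (\cite{Ay}, \cite[\S 7.2]{CD}). These are the categories
introduced in \cite{Sp}, since Spitzweck's spectrum over $\Z$ is also a zero
slice of the sphere \cite[Theorem B.4]{BH}.

\begin{corollary}
For $X\in\Sm_S$ we have
$$\Hom_{\DM(X)}(\MZ_X,\Sigma^{q,n}\MZ_X)\cong H^q_{\mathrm{mot}}(X,n).$$
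\end{corollary}

\begin{proof}
By Theorem \ref{bc} the spectrum $\MZ_X$ is the pullback of $\MZ_S$. The claim
now follows from Theorem \ref{cl} by adjunction.
\end{proof}

\end{document}
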